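\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Imm}{\operatorname{Im}}
\newcommand{\Ree}{\operatorname{Re}}
\newcommand{\gl}{\operatorname{GL}_2^+(\mathbb{Q})}
\newcommand{\slz}{\operatorname{SL}_2(\mathbb{Z})}
\newcommand{\pgl}{\operatorname{PGL}_2(\mathbb{C})}
\newcommand{\uh}{\mathcal{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\suq}{\subseteq}

\begin{document}
\title{A Short Proof of Andr\'e-Oort for a Nonholomorphic Modular Function}
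\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Spence proved an Andr\'e-Oort theorem for the pair consisting of the modular function $j$ and the almost holomorphic modular function $\chi^*$. We give a short proof of his theorem. Its only deep inputs are o-minimal point counting and the classical lower bound for the degree of a singular modulus. No Ax-Lindemann or Andr\'e-Oort theorem is assumed: the functional transcendence that we need is derived directly from the differential equation of $j$.
\end{abstract}

\section{Introduction}\label{sect:intro}
Write $\uh$ for the upper half plane and $j:\uh\to\C$ for the modular invariant. The values of $j$ at quadratic points, the singular moduli, are algebraic, and for $g\in\gl$ the functions $j(\tau)$ and $j(g\tau)$ are related by a modular polynomial $\Phi_N$. The modular Andr\'e-Oort theorem, due to Andr\'e \cite{Andre} for $n=2$ and to Pila \cite{Pila2011} in general, says that these two facts explain every subvariety of $\C^n$ in which tuples of singular moduli are Zariski dense.

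Spence \cite{Spence} extended this to a nonholomorphic function. Let $E_2,E_4,E_6$ be the normalised Eisenstein series, and put
\[\Delta=\frac{E_4^3-E_6^2}{1728},\qquad j=\frac{E_4^3}{\Delta},\qquad E_2^*=E_2-\frac{3}{\pi\Imm\tau},\qquad \chi^*=\frac{E_2^*E_4E_6}{\Delta}.\]
The function $\chi^*$ is real analytic on $\uh$ and invariant under $\slz$. For any $n$, define $\pi:\uh^n\to\C^{2n}$ by
\[\pi(\tau_1,\dots,\tau_n)=(j(\tau_1),\chi^*(\tau_1),\dots,j(\tau_n),\chi^*(\tau_n)).\]
The $(j,\chi^*)$-special subvarieties of $\C^{2n}$ are the Zariski closures of the sets $\pi(G)$, where $G\suq\uh^n$ is obtained by fixing some coordinates at quadratic points and linking others by elements of $\gl$; see Definition \ref{defn:special}. Our aim is a simpler proof of the main result of \cite{Spence}.

\bigskip\noindent
\textbf{Theorem \ref{thrm:AO} (Spence, Andr\'e-Oort for $(j,\chi^*)$).} \emph{Every algebraic subvariety $V\suq\C^{2n}$ has only finitely many maximal $(j,\chi^*)$-special subvarieties.}

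\bigskip
To our knowledge, the proof in \cite{Spence} is the only earlier one for general $n$; the case $n=1$ is made effective in \cite{SpenceEff}. Like Spence, we follow the strategy of Pila and Zannier \cite{PZ}, as applied to $j$ in \cite{Pila2011}. The main difficulty is then a statement of Ax-Lindemann type, which we need only in the following form.

\bigskip\noindent
\textbf{Corollary \ref{cor:AHMAL}.} \emph{Let $z=(z_1,\dots,z_r)$ be a real algebraic arc in $\uh^r$ on which no coordinate is constant and no relation $z_l=gz_k$ holds with $k\ne l$ and $g\in\gl$. Then the image of $\pi\circ z$ is Zariski dense in $\C^{2r}$.}

\bigskip
Spence starts from Pila's Ax-Lindemann theorem with derivatives \cite{Pila2013}, strengthens it, and then removes the imaginary parts by a long case analysis. Our proof is shorter for three reasons.

First, the imaginary parts need not be removed. On a real algebraic arc they are algebraic functions of the parameter, so they belong to the base field. With this remark, Corollary \ref{cor:AHMAL} follows in a few lines from the case of curves in Pila's theorem.

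Second, that case has a proof of about a page, which we include. Its central idea, that the Zariski closure of a solution of the differential equation determines a Lie algebra to which Goursat's lemma applies, is taken from Bl\'azquez-Sanz, Casale, Freitag and Nagloo \cite{BCFN}; see also Ax \cite{Ax}, the earlier differential proof in \cite{CFN}, and the formulation by subgroup germs in \cite{BNS}. We finish with an explicit one-parameter subgroup, and so need neither connections nor differential Galois theory.

Third, we count points on a single hypersurface, and use the definable exceptional set supplied by Pila and Wilkie \cite{PW}. This replaces both the finiteness theorem for families of weakly special subvarieties and the induction over their translates.

Apart from textbook material, we quote only Theorems \ref{thrm:PW} and \ref{thrm:Siegel}. Section \ref{sect:functions} expresses $\chi^*$ through derivatives of $j$, and Section \ref{sect:special} describes the special sets. Section \ref{sect:AL} contains the Ax-Lindemann results, and Section \ref{sect:AO} the proof of Theorem \ref{thrm:AO}.

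\section{\texorpdfstring{The Function $\chi^*$ and the Derivatives of $j$}{The Function Chi-Star and the Derivatives of j}}\label{sect:functions}
For the classical facts used here and in the next section, see \cite{Zagier} and \cite{Cox}. The derivative $j'$ vanishes exactly where $j\in\{0,1728\}$, and at those points $\chi^*=0$. Elsewhere we define
\[\kappa=\frac{1}{j'}\left(\frac{j''}{j'}+\frac{2}{\tau-\bar\tau}\right).\]
The following formula is well known; compare \cite[Appendix]{Masser}.

\begin{lemma}\label{lma:formula}
Wherever $j'\ne0$, we have $\chi^*=7j-6912-6j(j-1728)\kappa$. In particular $\kappa$ is $\slz$-invariant.
\end{lemma}
\begin{proof}
Ramanujan's formulae for the derivatives of the Eisenstein series give
\[j'=-2\pi i\,j\,\frac{E_6}{E_4},\qquad \frac{j''}{j'}=2\pi i\left(\frac{E_2}{6}-\frac{2E_6}{3E_4}-\frac{E_4^2}{2E_6}\right).\]
Adding $2/(\tau-\bar\tau)$ to the second expression changes $E_2$ into $E_2^*$. Since $j-1728=E_6^2/\Delta$, it follows that $-6j(j-1728)\kappa=\chi^*-4(j-1728)-3j$.
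\end{proof}

Recall also that $u=j$ satisfies a differential equation
\begin{equation}\label{eqn:ODE}
\frac{u'''}{u'}-\frac32\left(\frac{u''}{u'}\right)^2+R(u)\,(u')^2=0,
\end{equation}
where $R$ is a rational function with poles only at $0$ and $1728$. By the chain rule for the Schwarzian derivative, $u=j\circ h$ satisfies the same equation for every M\"obius transformation $h\in\pgl$.

\begin{lemma}[Mahler \cite{Mahler}]\label{lma:Mahler}
The functions $j,j',j''$ are algebraically independent over $\C(\tau)$.
\end{lemma}
\begin{proof}
The three functions have period $1$, so in a polynomial relation over $\C[\tau]$ the coefficient of each power of $\tau$ vanishes separately. Suppose then that $P(j,j',j'')=0$, where $P$ has constant coefficients. Fix $\tau$ with $j'(\tau)\ne0$. Evaluating the relation on the $\slz$-orbit of $\tau$ gives
\[P\bigl(j(\tau),\ v^2j'(\tau),\ v^4j''(\tau)+2cv^3j'(\tau)\bigr)=0,\qquad v=c\tau+d,\]
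for all coprime integers $c,d$. Such pairs are Zariski dense in $\C^2$, so the equation holds for all $c,v\in\C$. Hence $P(j(\tau),\cdot,\cdot)$ is the zero polynomial. Varying $\tau$, we get $P=0$.
\end{proof}

\section{Special Sets}\label{sect:special}
\subsection{Modular Relations}
Every element of $\gl$ is a scalar multiple of a primitive integer matrix. The modular polynomial $\Phi_N\in\mathbb{Z}[X,Y]$ satisfies
\begin{equation}\label{eqn:Phi}
\Phi_N(j(\tau),Y)=\prod_g\,(Y-j(g\tau)),
\end{equation}
where $g$ runs over representatives of the finitely many cosets $\slz g$ of primitive integer matrices of determinant $N$. We need no such polynomials for $\chi^*$, only a chain rule.

\begin{lemma}\label{lma:chain}
Let $g\in\gl$. Near a point where $j'(\tau)$ and $j'(g\tau)$ are nonzero, write $j(g\tau)=\phi(j(\tau))$ with $\phi$ holomorphic. Then
\begin{equation}\label{eqn:chain}
\kappa(g\tau)=\frac{\kappa(\tau)}{\phi'(j(\tau))}+\frac{\phi''(j(\tau))}{\phi'(j(\tau))^2}.
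\end{equation}
Consequently $j\circ g$ and $\chi^*\circ g$ are algebraic over $\C(j,\chi^*)$.
\end{lemma}
\begin{proof}
Let $g',g''$ denote the derivatives of $\tau\mapsto g\tau$. We have $j'(g\tau)g'=\phi'j'$, and logarithmic differentiation gives the first of the identities
\[\frac{j''(g\tau)}{j'(g\tau)}\,g'+\frac{g''}{g'}=\frac{\phi''}{\phi'}\,j'+\frac{j''}{j'},\qquad\qquad \frac{2g'}{g\tau-\overline{g\tau}}-\frac{g''}{g'}=\frac{2}{\tau-\bar\tau}.\]
The second holds for every real M\"obius transformation. Adding them and dividing by $j'(g\tau)g'=\phi'j'$ gives (\ref{eqn:chain}). By (\ref{eqn:Phi}), $\phi$ is an algebraic function, and therefore so are $\phi'$ and $\phi''$. The last assertion now follows locally from Lemma \ref{lma:formula}, and on all of $\uh$ by real analytic continuation.
\end{proof}

\subsection{Special Subvarieties}
We denote the coordinates on $\C^{2n}$ by $X_1,Y_1,\dots,X_n,Y_n$.

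\begin{definition}\label{defn:special}
Let $I\suq\{1,\dots,n\}$. For each $l\notin I$ impose one equation, either $\tau_l=c_l$ with $c_l\in\uh$ quadratic, or $\tau_l=g_l\tau_k$ with $k\in I$ and $g_l\in\gl$. The resulting set $G\suq\uh^n$ is \emph{$\uh$-special}, of dimension $|I|$. The Zariski closure $[G]$ of $\pi(G)$ is a \emph{$(j,\chi^*)$-special}, or simply \emph{special}, subvariety of $\C^{2n}$. A \emph{special point} is a point $\pi(\tau)$ with every coordinate of $\tau$ quadratic.
\end{definition}

\begin{lemma}\label{lma:special}
The variety $[G]$ is irreducible, its special points are Zariski dense in it, and $\dim[G]\le2\dim G$.
\end{lemma}
\begin{proof}
The real analytic functions on $G\cong\uh^I$ form an integral domain, which gives irreducibility. Quadratic points are dense in $G$, which gives the second claim. The third follows from Lemma \ref{lma:chain}.
\end{proof}

\begin{remark}
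In \cite{Spence}, special subvarieties are introduced as components of certain systems of equations. They are then identified with the closures $[G]$, and the proof there uses this description. It is the one that must be intended, since the systems can have extra components for which finiteness fails.

For example, let $N\ge2$ and let $V_N$ be the surface $[\{(\tau,N\tau):\tau\in\uh\}]$. A polynomial in $1/\Imm\tau$ with holomorphic coefficients vanishes only if its coefficients do, so we may replace $1/\Imm\tau$ in $\pi(\tau,N\tau)$ by any complex number and remain in $V_N$. Taking $\tau=i$ shows that $V_N$ contains $\{(1728,0)\}\times L_N$, where $L_N=\{j(Ni)\}\times\C$. The system $(P_1,P_2),(P_1,P_3)\in V_N$ has dimension $2$, so the plane $\{(1728,0)\}\times L_N\times L_N$ is one of its components. All these planes lie in the threefold given by $P_1=(1728,0)$ and $X_2=X_3$, which is not special in either sense. This remark is not used below.
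\end{remark}

\section{Ax-Lindemann Theorems}\label{sect:AL}
\subsection{The Counting Theorem}
``Definable'' means definable in $\mathbb{R}_{\text{an,exp}}$. For $Z\suq\mathbb{R}^m$, let $Z^{\text{alg}}$ be the union of the connected semialgebraic subsets of $Z$ of positive dimension. The height of a rational point is the largest absolute value of a numerator or denominator of its coordinates, written in lowest terms.

\begin{theorem}\label{thrm:PW}
\leavevmode
\begin{enumerate}
\item[(a)] \emph{(van den Dries--Miller \cite{DM}.)} The structure $\mathbb{R}_{\mathrm{an,exp}}$ is o-minimal and has analytic cell decomposition. In particular, every definable set is a finite union of connected real analytic submanifolds.
\item[(b)] \emph{(Pila--Wilkie \cite[Theorem 1.10]{PW}.)} Let $Z\suq\mathbb{R}^m$ be definable and let $\epsilon>0$. There is a definable set $Z_\epsilon\suq Z^{\mathrm{alg}}$ such that $Z\setminus Z_\epsilon$ contains $O_{Z,\epsilon}(T^\epsilon)$ rational points of height at most $T$.
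\end{enumerate}
\end{theorem}

A \emph{real algebraic arc} is a nonconstant, real analytic, semialgebraic map defined on an open interval. By curve selection \cite[Proposition 8.1.13]{BCR}, each point of $Z^{\text{alg}}$ lies in the closure of such an arc contained in $Z$. So we must understand $\pi$ along real algebraic arcs.

\subsection{Ax-Lindemann with Derivatives}
We begin with a classical converse to (\ref{eqn:Phi}).

\begin{lemma}\label{lma:rational}
Let $g\in\pgl$. If $j(\tau)$ and $j(g\tau)$ are algebraically dependent over $\C$ on a nonempty open subset of $\uh\cap g^{-1}\uh$, then $g$ is represented by an element of $\gl$.
\end{lemma}
\begin{proof}
An intersection of two round discs on the sphere is connected, so an irreducible relation $P(j(\tau),j(g\tau))=0$ holds throughout $\uh\cap g^{-1}\uh$. As neither function is constant, $P$ remains nonzero when either variable is specialised.

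If $g^{-1}\uh\not\suq\uh$, then $g^{-1}\uh$ contains a real point. Any $\slz$-orbit in $\uh$ accumulates at that point. Near it, $j\circ g$ is holomorphic and takes only finitely many values on the orbit, so it is constant, which is absurd. Hence $g^{-1}\uh\suq\uh$, and by symmetry $g\uh=\uh$.

Let $x\in\mathbb{P}^1(\Q)$, and let $\gamma\in\slz$ be parabolic with fixed point $x$. The functions $j\circ g\gamma^m$ are all roots of $P(j,Y)$, so two of them coincide. Thus $g\gamma^mg^{-1}$ preserves $j$ for some $m\geq1$. It then agrees with a single element of $\slz$ at uncountably many points, and so everywhere. It is parabolic, so its fixed point $gx$ is rational. Taking $x=0,1,\infty$ shows that $g$ is defined over $\Q$, and its determinant is positive because $g\uh=\uh$.
\end{proof}

Call functions $z_1,\dots,z_r$ with values in $\uh$ \emph{geodesically independent} if none is constant and there is no identity $z_l=gz_k$ with $k\ne l$ and $g\in\gl$.

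\begin{theorem}[Pila \cite{Pila2013}, the case of curves]\label{thrm:AL}
Let $U\suq\C$ be a disc with coordinate $t$, and let $z_1,\dots,z_r:U\to\uh$ be holomorphic, algebraic over $\C(t)$, and geodesically independent. Then the $3r$ functions $j(z_k),j'(z_k),j''(z_k)$ are algebraically independent over $\C(t)$.
\end{theorem}
\begin{proof}
For $r=1$ this is Lemma \ref{lma:Mahler}, since $t$ is algebraic over $\C(z_1)$. Suppose that we have a counterexample with $r\ge2$ minimal.

Let $C$ be the algebraic curve parametrised locally by $(t,z_1(t),\dots,z_r(t))$. After shrinking $U$, we regard it as an open subset of the smooth locus of $C$. The $z_k$ and their derivatives $z_k'$ are then rational functions on $C$, regular on $U$. For $h=(h_1,\dots,h_r)$ near the identity in $\pgl^r$, put $u_k=j\circ h_k$ and
\[\Theta(t,h)=\Bigl(t,\ \bigl(u_k(z_k(t)),\,u_k'(z_k(t)),\,u_k''(z_k(t))\bigr)_{1\le k\le r}\Bigr)\in C\times\C^{3r}.\]
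Let $W$ be the Zariski closure of $\Theta(U,1)$. It is irreducible, it does not change when $U$ is shrunk, and by assumption it is not all of $C\times\C^{3r}$. By minimality, each of the $r$ projections $W\to C\times\C^{3(r-1)}$ forgetting one triple is dominant. As $\Theta(U,1)$ is Zariski dense, we can choose $t_0$ such that every $j'(z_k(t_0))$ is nonzero and $w_0=\Theta(t_0,1)$ is a smooth point of $W$ at which these projections are submersions. A M\"obius transformation is freely determined by its value and first two derivatives at a point, the first derivative being nonzero. Hence $\Theta$ is a local biholomorphism at $(t_0,1)$. From now on we work near $(t_0,1)$ and $w_0$.

\medskip\noindent
\emph{Step 1: $W$ comes from a Lie algebra.} The Lie algebra $\fg\cong\mathfrak{sl}_2(\C)$ of $\pgl$ consists of the vector fields $p(\tau)\,d/d\tau$ with $p$ a polynomial of degree at most $2$. On $U\times\pgl^r$, consider the vector field $\partial/\partial t$ and the left-invariant vector field $\xi_p$ attached to $p=(p_1,\dots,p_r)\in\fg^r$. They send the coordinate $u_k^{(m)}(z_k)$, where $m=0,1,2$, to
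\[z_k'\,u_k^{(m+1)}(z_k)\qquad\text{and}\qquad(p_ku_k')^{(m)}(z_k)\]
respectively. Eliminating $u_k'''$ by (\ref{eqn:ODE}), we see that $\Theta$ carries them to \emph{rational} vector fields on $C\times\C^{3r}$, regular at $w_0$.

If such a vector field $\xi$ is tangent to $W$ at the points $\Theta(t,1)$, then it is tangent to $W$ everywhere near $w_0$. Indeed, for $P$ in the ideal of $W$, the rational function $\xi P$ vanishes on a Zariski dense subset of $W$.

Applying this to $\partial/\partial t$, we find that $\Theta^{-1}(W)$ is locally a product $U\times A$, where $A$ is a submanifold of $\pgl^r$ through $1$. Let $\fh\suq\fg^r$ be its tangent space at $1$. For $p\in\fh$, the field $\xi_p$ is tangent to $U\times A$ along $U\times\{1\}$, and hence everywhere. It follows that $\fh$ is closed under brackets and that $A=\exp\fh$ near $1$. Moreover $\fh\ne\fg^r$, while by our choice of $t_0$ it maps onto each product of $r-1$ factors.

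\medskip\noindent
\emph{Step 2: the Lie algebra is a graph.} The intersection of $\fh$ with any one factor is an ideal of that factor, since $\fh$ projects onto it. It cannot be the whole factor, as then $\fh=\fg^r$. Since $\fg$ is simple, it is zero.

If $r\ge3$, then for any $p,q\in\fg$ there are elements $(p,*,0,0,\dots,0)$ and $(q,0,*,0,\dots,0)$ in $\fh$. Their bracket is $([p,q],0,\dots,0)$, which gives a contradiction when $[p,q]\neq0$. So $r=2$, and $\fh$ is the graph of an automorphism of $\fg$. Every such automorphism is conjugation by some $g\in\pgl$, so locally
\[A=\{(h,ghg^{-1}):h\in\pgl\}.\]

\medskip\noindent
\emph{Step 3: $g$ gives a geodesic relation.} Fix $t$ near $t_0$, and put $a=z_1(t)$ and $b=g^{-1}z_2(t)\in\mathbb{P}^1(\C)$. The projection $W\to C\times\C^3$ onto the first triple is a local isomorphism at $\Theta(t,1)$. The point above $(t,u(a),u'(a),u''(a))$, where $u=j\circ h$, has second triple beginning with $j(ghb)$. The preimage of a line under this projection is locally an algebraic curve. Therefore:
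\begin{quote}
if $h$ moves from $1$ in such a way that two of $u(a),u'(a),u''(a)$ stay fixed, then $j(ghb)$ is an algebraic function of the third.
\end{quote}
Apply this first to
\[h_s\tau=a+\frac{\tau-a}{1+s(\tau-a)},\]
for which $(u(a),u'(a),u''(a))=(j(a),\,j'(a),\,j''(a)-2sj'(a))$. We find that $j(gh_sb)$ is an algebraic function of $s$. If $b\ne a$, then $s\mapsto gh_sb$ is a nonconstant M\"obius transformation, so $j$ is algebraic, contrary to Lemma \ref{lma:Mahler}. Thus $b=a$. As $t$ was arbitrary, $z_2=gz_1$.

Now keep $u'(a)$ and $u''(a)$ fixed instead. Then $\tau=ha$ ranges over a neighbourhood of $a$, and $j(g\tau)$ is an algebraic function of $j(\tau)$. By Lemma \ref{lma:rational}, $g$ comes from $\gl$. This contradicts geodesic independence.
\end{proof}

\subsection{Almost Holomorphic Ax-Lindemann}
\begin{corollary}\label{cor:AHMAL}
Let $z=(z_1,\dots,z_r)$ be a real algebraic arc in $\uh^r$ with geodesically independent coordinates. Then the image of $\pi\circ z$ is Zariski dense in $\C^{2r}$.
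\end{corollary}
\begin{proof}
The functions $z_k(t)$ and $\overline{z_k(t)}$ of the real variable $t$ extend to holomorphic algebraic functions $z_k$ and $w_k$ on a small complex disc, with $z_k$ still taking values in $\uh$. Let $K$ be the finite extension of $\C(t)$ that they generate. By Lemma \ref{lma:formula}, $\chi^*(z_k(t))$ extends to the function
\[\chi_k=\alpha_k\,j''(z_k)+\beta_k,\qquad\text{where }\alpha_k,\beta_k\in K\bigl(j(z_k),j'(z_k)\bigr)\text{ and }\alpha_k\ne0.\]
So the $3r$ functions $j(z_k),j'(z_k),\chi_k$ generate the same field over $K$ as those of Theorem \ref{thrm:AL}, and are therefore algebraically independent. A polynomial vanishing on the image of $\pi\circ z$ gives a relation among them by the identity theorem, so it must be zero.
\end{proof}

\section{\texorpdfstring{Andr\'e-Oort for $\chi^*$}{Andre-Oort for Chi-Star}}\label{sect:AO}
A quadratic point $\tau\in\uh$ is a root of a unique primitive integer polynomial $aT^2+bT+c$ with $a>0$. Its discriminant is $D(\tau)=b^2-4ac$. The following statement combines the theory of complex multiplication \cite[\S\S7, 11, 13]{Cox} with Siegel's bound for class numbers \cite{Siegel}.

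\begin{theorem}\label{thrm:Siegel}
For quadratic $\tau$, the number $j(\tau)$ is algebraic. Its conjugates over $\Q$ are the $j(\tau')$ with $D(\tau')=D(\tau)$, and there are $\gg|D(\tau)|^{1/3}$ of them.
\end{theorem}

We need to know that $\chi^*$ is conjugated along with $j$. Spence deduces this from formulae of Masser \cite[Appendix]{Masser}. The proof below uses Masser's idea of expanding a modular polynomial at a point of the diagonal, but works with a single branch.

\begin{proposition}\label{propn:Galois}
Let $\tau$ be quadratic, let $\sigma\in\operatorname{Aut}(\C)$, and suppose that $\sigma(j(\tau))=j(\tau')$. Then $\sigma(\chi^*(\tau))=\chi^*(\tau')$. In particular, $\chi^*(\tau)$ is algebraic.
\end{proposition}
\begin{proof}
Put $x=j(\tau)$. If $x\in\{0,1728\}$, both sides vanish, so assume otherwise. Suppose that a formal power series
\begin{equation}\label{eqn:branch}
\phi(X)=x-(X-x)+e\,(X-x)^2+\cdots
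\end{equation}
satisfies $\Phi_N(X,\phi(X))=0$ for some $N$. We claim that $e=\kappa(\tau)$. Since $j$ is a local coordinate at $\tau$, the factorisation (\ref{eqn:Phi}) shows that $\phi$ converges and that $\phi\circ j=j\circ g$ near $\tau$ for some $g\in\gl$. Then $j(g\tau)=j(\tau)$, so $\kappa(g\tau)=\kappa(\tau)$, and (\ref{eqn:chain}) reads $\kappa(\tau)=-\kappa(\tau)+2e$. This proves the claim.

Such a series exists, because the matrix $\left(\begin{smallmatrix}-b&-2c\\2a&b\end{smallmatrix}\right)\in\gl$ fixes $\tau$ and has derivative $-1$ there. As $\Phi_N$ has rational coefficients, applying $\sigma$ to (\ref{eqn:branch}) gives a series of the same kind centred at $j(\tau')$. The claim for $\tau'$ now gives $\sigma(\kappa(\tau))=\kappa(\tau')$, and Lemma \ref{lma:formula} transfers this to $\chi^*$. Finally, $\chi^*(\tau)$ is algebraic since its orbit under $\operatorname{Aut}(\C)$ is finite.
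\end{proof}

Call a polynomial \emph{elementary} if it is $X_k-j(c)$ with $c$ quadratic, or $\Phi_N(X_k,X_l)$ with $k\ne l$.

\begin{proposition}\label{propn:hypersurface}
Let $F\in\C[X_1,Y_1,\dots,X_n,Y_n]$ be nonzero. There is a finite set of elementary polynomials such that every special point at which $F$ vanishes is a zero of one of them.
\end{proposition}
\begin{proof}
Special points are algebraic. So we may replace $F$ by one of its nonzero components with respect to a basis of $\C$ over $\overline{\Q}$, and then by the product of the conjugates of that component. Thus we assume that $F$ has rational coefficients.

We use induction on $n$, the case $n=0$ being trivial. For each $k$, let $F_k$ be a nonzero coefficient of $F$, regarded as a polynomial in $X_k,Y_k$. It involves only the other $n-1$ pairs of variables, so induction accounts for the special points at which some $F_k$ vanishes. It remains to consider the quadratic points of
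\[Z=\{\tau\in\mathbb{D}^n:F(\pi(\tau))=0,\ F_k(\pi(\tau))\ne0\text{ for all }k\},\]
where $\mathbb{D}=\{\tau\in\uh:|\Ree\tau|\le\frac12,\ |\tau|\ge1\}$. This set is definable: on $\mathbb{D}$, the function $q=e^{2\pi i\tau}$ is definable and stays in a compact subset of the unit disc, where the Eisenstein series are analytic in $q$.

We use $(\Ree\tau,|\tau|^2)$ as real coordinates on $\uh$. This change of coordinates is a semialgebraic analytic isomorphism. A quadratic point $\tau\in\mathbb{D}$ becomes the rational point $(-b/2a,\,c/a)$. Its height is at most $|D(\tau)|$, since $|b|\le a\le c$ and hence $3ac\le|D(\tau)|$.

Consider a real algebraic arc in $Z$. Substitute into $F$ the values of $j$ and $\chi^*$ at the coordinates which are constant on the arc. The resulting polynomial is nonzero, because $F_k$ does not vanish on the arc when $\tau_k$ is one of the remaining coordinates. By Corollary \ref{cor:AHMAL}, the arc lies in one of the countably many closed analytic sets
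\begin{equation}\label{eqn:geodesic}
\{\tau\in\uh^n:\tau_l=g\tau_k\},\qquad k\ne l,\quad g\in\gl.
\end{equation}
These sets therefore cover $Z^{\text{alg}}$.

Take $\epsilon=1/4$ in Theorem \ref{thrm:PW}, and write $Z_\epsilon$ as a finite union of connected analytic manifolds. By Baire's theorem, each of these manifolds has a nonempty open subset inside one of the sets (\ref{eqn:geodesic}). By analytic continuation it lies entirely in that set. Hence there is a finite product $\Phi$ of polynomials $\Phi_N(X_k,X_l)$, $k\neq l$, which vanishes on $\pi(Z_\epsilon)$.

Now let $\tau\in Z$ be quadratic with $\Phi(\pi(\tau))\ne0$, and let $D=\max_k|D(\tau_k)|$. By Theorem \ref{thrm:Siegel} and Proposition \ref{propn:Galois}, the point $\pi(\tau)$ has $\gg D^{1/3}$ conjugates over $\Q$, each of the form $\pi(\tau')$ with $\tau'\in\mathbb{D}^n$ quadratic and of height at most $D$. The polynomials $F$, $F_k$ and $\Phi$ are rational, so every such $\tau'$ lies in $Z\setminus Z_\epsilon$. Thus $D^{1/3}\ll D^{1/4}$, and $D$ is bounded. So $j(\tau_1)$ belongs to a fixed finite set of singular moduli, which completes the proof.
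\end{proof}

\begin{theorem}[Spence, Andr\'e-Oort for $(j,\chi^*)$]\label{thrm:AO}
Every algebraic subvariety $V\suq\C^{2n}$ has only finitely many maximal $(j,\chi^*)$-special subvarieties.
\end{theorem}
\begin{proof}
Take the Zariski closure of the set of special points of $V$. By Lemma \ref{lma:special}, each special subvariety of $V$ lies in one of its finitely many irreducible components. It therefore suffices to show that each component $W$ is special. Note that special points are Zariski dense in $W$.

Choose a maximal set $I\suq\{1,\dots,n\}$, possibly empty, such that the coordinates $X_k,Y_k$ with $k\in I$ are algebraically independent on $W$. Then $\dim W\ge2|I|$. For $l\notin I$, some nonzero polynomial in the pairs indexed by $I\cup\{l\}$ vanishes on $W$. By Proposition \ref{propn:hypersurface}, so does a product of elementary polynomials in those pairs, and hence so does one of the factors. By the choice of $I$, this factor involves $X_l$. Since $\Phi_N$ is symmetric up to sign, $W$ satisfies for each $l\notin I$ an equation
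\[X_l=j(c)\ \text{ with $c$ quadratic},\qquad\text{or}\qquad\Phi_N(X_k,X_l)=0\ \text{ with }k\in I.\]
By (\ref{eqn:Phi}) and the $\slz^n$-invariance of $\pi$, the special points of $W$ are therefore covered by finitely many sets $\pi(G)$, with $G$ an $\uh$-special set of dimension $|I|$. So $W\suq[G]$ for one of these $G$. But $[G]$ is irreducible and $\dim[G]\le2|I|\le\dim W$. Hence $W=[G]$.
\end{proof}

\end{document}
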